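\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}
\setlist{nosep}
\usepackage[colorlinks=true]{hyperref}

\title[Symbol length and extensions of degree prime to $p$]{The symbol length of a Brauer class of exponent $p$ can drop over an extension of degree prime to $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\K}{\mathsf{K}}
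\newcommand{\I}{\mathsf{I}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Car}{\mathrm{C}}
\newcommand{\Fol}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\SB}{SB}

\begin{document}

\begin{abstract}
We show that the symbol length of a Brauer class of prime exponent $p$ is not preserved by field extensions of degree prime to $p$.
More precisely, for every $\ell\geq 7$ we construct a division algebra of degree $p^\ell$ and exponent $p$ which is not a tensor product of symbol algebras of degree $p$, but becomes one over a cubic extension if $p=2$, and over a quadratic extension if $p$ is odd.
Its center can be taken finitely generated over any algebraically closed field of characteristic $0$ or $p$.
For cyclic extensions of any degree $q\geq2$ prime to $p$, the symbol length can drop by a factor exceeding any given number below $q/(q-1)$.
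In particular, the Rosset--Tate bound is asymptotically sharp for quadratic extensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, and let $F$ be a field which has characteristic $p$ or contains a primitive $p$-th root of unity.
A central simple $F$-algebra $A$ of exponent $p$ is Brauer equivalent to a tensor product of symbol algebras of degree $p$ \cite{Albert,MS}.
The least possible number of factors is the \emph{symbol length} $\lambda(A)$.
A division algebra of degree $p^\ell$ satisfies $\lambda(A)\geq\ell$, with equality exactly when it is isomorphic to a tensor product of symbol algebras.
The inequality can be strict already in degree $8$, as was discovered by Amitsur, Rowen and Tignol \cite{ART}.

The index of $A$ does not change over an extension $L/F$ of degree prime to $p$.
The descent problem for the symbol length asks whether $\lambda(A_L)=\lambda(A)$ holds as well.
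For $p=2$ the answer is positive when $\lambda(A_L)\leq2$, since algebras of exponent $2$ and degree $4$ are biquaternion algebras \cite{Albert}.
Rost \cite{Rost} showed that Pfister forms and symbols modulo $2$ descend along extensions of odd degree.
Further positive results come from the cohomological invariants of degree $3$ studied by Barry \cite{Barry}, Barry, Chapman and Laghribi \cite{BCL}, Sivatski \cite{Siv}, Laghribi and Lorenz \cite{LL}, and Qu\'eguiner-Mathieu and Tignol \cite{QT}.
They decide whether an algebra of degree $8$ has a decomposition adapted to a given quadratic or biquadratic subfield, and they yield odd degree descent for such decompositions in a number of cases, see \cite{Siv} and \cite[Section 6]{LL}.
Likewise, the obstructions to decomposability used by Karpenko \cite{Karpenko} and McKinnie \cite{McKinnie} persist over extensions of degree prime to $p$.

In the opposite direction, Brussel \cite{Brussel} found an indecomposable algebra of $p$-power index that decomposes once the $p$-th roots of unity are adjoined.
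This concerns decompositions into two factors over a field that lacks these roots of unity.
As far as we know, no example with $\lambda(A_L)<\lambda(A)$ has been given.
The general estimate, which follows from the work of Rosset and Tate \cite{RT}, is $\lambda(A)\leq[L:F]\,\lambda(A_L)$.

The purpose of this paper is to solve the descent problem in the negative for every $p$.
Let $C$ be an algebraically closed field of characteristic $0$ or $p$.
In Theorem \ref{thm_main} we construct finitely generated fields $F/C$, cyclic extensions $L/F$ of degree $q$ prime to $p$, and division $F$-algebras $A$ of degree $p^\ell$ with
\[\lambda(A_L)=\ell<\lambda(A).\]
Every $\ell\geq7$ occurs, with $q=3$ for $p=2$ and $q=2$ for odd $p$.
For instance, a division algebra of degree $128$ can become a tensor product of seven quaternion algebras over a cubic extension without being such a product.
Moreover, for any $q\geq 2$ prime to $p$ and any $\gamma<q/(q-1)$, we obtain $\lambda(A)>\gamma\ell$ for all large $\ell$.

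After recalling some background in Section \ref{sec_prelim}, we attach in Section \ref{sec_construction} a class in $\K_2/p$ and a Brauer class to any system of bilinear forms over a perfect field of characteristic $p$.
In Section \ref{sec_length} we compute their symbol lengths exactly.
A short presentation of either class produces a large space of derivations that is closed under commutators and $p$-th powers, and this gives a large common isotropic subspace for a system of alternating or quadratic forms.
The existence of such subspaces is sensitive to extensions of degree prime to $p$.
Section \ref{sec_lifting} lifts the class in $\K_2/p$ to characteristic $0$.
The main theorem is proved in Section \ref{sec_descent}, along with consequences for biquadratic extensions and for quadratic forms.

Several of our tools come from earlier work.
Differential forms were used to bound symbol lengths by Chapman and McKinnie \cite{CM}, and examples were lifted from characteristic $p$ to characteristic $0$ in \cite{McKinnie}, among other places.
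Symbols with an Artin--Hasse entry go back to Bloch \cite{Bloch}.
Adding generic symbols in order to prescribe slots is a familiar device, which appears for example in \cite{Siv} and \cite[Section 5]{LL}.

\section{Preliminaries and Notation}\label{sec_prelim}

\subsection{Symbol algebras and Milnor $K$-theory}

We refer to \cite{GS} for this material.
If $F$ contains a primitive $p$-th root of unity $\zeta$, then $(a,b)$ is the algebra with generators $u,v$ and relations $u^p=a$, $v^p=b$, $vu=\zeta uv$.
If $F$ has characteristic $p$, then $[a,b)$ is given by $u^p-u=a$, $v^p=b$, $vu=(u+1)v$.
These are the \emph{symbol algebras}.
We write the $p$-torsion $\Br_p(F)$ of the Brauer group additively, and we use the same letter for an algebra and its class.

For any field $F$ and $\alpha\in\K_2(F)/p$, let $\lambda(\alpha)$ be the least number of symbols $\{a,b\}$ with sum $\alpha$.
If $\zeta\in F$, then $\{a,b\}\mapsto(a,b)$ defines an isomorphism $\K_2(F)/p\to\Br_p(F)$ by the Merkurjev--Suslin theorem \cite{MS}, so the two notions of length agree.
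The norm of a symbol along an extension $L/F$ of degree $q$ is a sum of at most $q$ symbols \cite{RT}.
If $q$ is prime to $p$, this gives
\begin{equation}\label{eq_RT}
\lambda(\alpha)\leq q\,\lambda(\alpha_L).
\end{equation}

Let $F$ have characteristic $p$.
We say that a finite extension $N/F$ has \emph{height at most one} if $N^p\subseteq F$.
By a theorem of Albert \cite[Chapter VII]{Albert}, a Brauer class is split by $F(b_1^{1/p},\ldots,b_\ell^{1/p})$ if and only if it has the form $\sum_i[a_i,b_i)$.
Thus $\lambda(A)\leq\ell$ if and only if $A$ is split by an extension of height at most one and degree at most $p^\ell$.

\subsection{Differential forms and derivations}

Let $F$ have characteristic $p$, with $[F:F^p]$ finite.
The differentials of a $p$-basis form a basis of $\Omega^1_F$, and the dual of $\Omega^1_F$ is the space $\Der(F)$ of derivations of $F$.
A \emph{foliation} is an $F$-subspace of $\Der(F)$ that is closed under commutators and $p$-th powers.
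The derivations that kill a given subset of $F$ form a foliation.

The Cartier operator $\Car$ is an additive map from closed $1$-forms to $1$-forms.
Its kernel is $\diff F$, and $\Car(a^p\dlog b)=a\dlog b$.
For a closed form $\theta$ and $D\in\Der(F)$, we have
\begin{equation}\label{eq_Cartier}
\big((\Car\theta)(D)\big)^p=\theta(D^p)-D^{p-1}(\theta(D)),
\end{equation}
see \cite[Chapter II]{Cartier}.
For $\theta=\dlog b$ this reads
\begin{equation}\label{eq_Hochschild}
D^p(b)/b=D^{p-1}(Db/b)+(Db/b)^p.
\end{equation}

The Bloch--Gabber--Kato theorem \cite[Theorem 2.1]{BK} states that the map
\[\dlog\colon\K_2(F)/p\to\Omega^2_F,\qquad\{a,b\}\mapsto\dlog a\wedge\dlog b\]
is injective.
There is also a surjective homomorphism $\Omega^1_F\to\Br_p(F)$, $\omega\mapsto[\omega]$, with $[a\dlog b]=[a,b)$.
Its kernel is generated by $\diff F$ and the forms $(a^p-a)\dlog b$, see \cite[Section 9.2]{GS}.
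In particular, every element of this kernel equals $\theta-\Car\theta$ for some closed form $\theta$.

\subsection{Discrete valuations}

Let $K$ be a discretely valued field with valuation ring $\Oo_K$, uniformizer $\pi$ and residue field $\overline K$.
The \emph{specialization} homomorphism $\K_2(K)/p\to\K_2(\overline K)/p$ sends $\{\pi^iu,\pi^jv\}$ to $\{\overline u,\overline v\}$ for units $u,v$, see \cite[Section 7.1]{GS}.
It does not increase $\lambda$.
If $K$ is complete, then $\Br(\Oo_K)\to\Br(\overline K)$ is bijective and $\Br(\Oo_K)\to\Br(K)$ is injective.
Hence an Azumaya $\Oo_K$-algebra is split by a finite extension $N/K$ if and only if its reduction is split by $\overline N$.

\begin{lemma}\label{lem_specialization}
Let $R$ be a regular local ring containing $\Q(\zeta)$ or $\mathbb F_p$, and let $\mathcal A$ be a tensor product of Azumaya symbol algebras over $R$.
Then the index and the symbol length of $\mathcal A$ over the residue field are at most their values over the field of fractions.
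\end{lemma}
\begin{proof}
By induction on a regular system of parameters, followed by completion, we may assume that $R=\Oo_K$ with $K$ complete.
If $N/K$ splits $\mathcal A$, then so does $\overline N$, and $[\overline N:\overline K]\leq[N:K]$.
This proves the claim on the index.
If $N/K$ has height at most one, then so has $\overline N/\overline K$, which proves the claim on the length in characteristic $p$.
In characteristic $0$ we use the specialization homomorphism and the Merkurjev--Suslin theorem.
\end{proof}

\section{Construction of the classes}\label{sec_construction}

In this section and the next two, $k$ is a perfect field of characteristic $p$ and $B_1,\ldots,B_r$ are bilinear forms on $V=k^n$.
For an extension $M/k$, we call a subspace $W\subseteq V_M$ \emph{admissible} if the restriction of every $B_j$ to $W$ is symmetric, and moreover alternating if $p=2$.
Equivalently, every such restriction is the polar form of a quadratic form.
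We put
\[c(M)=\min\{n-\dim W\mid W\subseteq V_M\text{ admissible}\}.\]
The admissible subspaces of a given dimension are the points of a closed subscheme of a Grassmannian.
The valuative criterion of properness therefore shows that
\begin{equation}\label{eq_cStable}
c(M(X))=c\big(M(\!(X)\!)\big)=c(M).
\end{equation}

Let $y=(y_1,\ldots,y_n)$ be the coordinates on $V$.
Over the rational function field $\kappa=k(y_1,\ldots,y_n,z_1,\ldots,z_r)$ we consider the $1$-forms
\[\omega_j=\diff z_j+B_j(y,\diff y)\qquad(1\leq j\leq r).\]
The following lemma relates them to admissible subspaces in both directions.

\begin{lemma}\label{lem_admissible}
\begin{enumerate}
\item Let $k'/k$ be finite, and let $W\subseteq V_{k'}$ be an admissible subspace defined by independent linear forms $u_1,\ldots,u_c$.
Then there are $z_j'\in z_j+k'[y]$ such that $\omega_j-\diff z_j'\in\sum_ik'[y]\,\diff u_i$.
\item Let $M/\kappa$ be an extension with $[M:M^p]$ finite, and let $\Fol\subseteq\Der(M)$ be a foliation on which all $\omega_j$ vanish.
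Then the vectors $Dy=(Dy_1,\ldots,Dy_n)$ with $D\in\Fol$ form an admissible subspace of $V_M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose a quadratic form $Q_j$ on $V_{k'}$ whose polar form agrees with $B_j$ on $W$.
The difference of $B_j$ and this polar form vanishes on $W\times W$, so it equals $\sum_i(\mu_{ji}\otimes u_i+u_i\otimes\nu_{ji})$ for some linear forms $\mu_{ji},\nu_{ji}$.
Hence
\[\omega_j=\diff\Big(z_j+Q_j+\sum_iu_i\nu_{ji}\Big)+\sum_i(\mu_{ji}-\nu_{ji})\,\diff u_i.\]

(ii) All derivations vanish on the perfect field $k$.
For $D,D'\in\Fol$ we thus get
\[0=D(\omega_j(D'))-D'(\omega_j(D))-\omega_j([D,D'])=B_j(Dy,D'y)-B_j(D'y,Dy).\]
If $p=2$, we also get $0=D(\omega_j(D))-\omega_j(D^2)=B_j(Dy,Dy)$.
\end{proof}

To turn $1$-forms into elements of $\K_2/p$, we use the reduction $\AH(Y)\in1+Y\mathbb F_p[\![Y]\!]$ of the Artin--Hasse series $\exp(\sum_{\nu\geq0}Y^{p^\nu}/p^\nu)$.
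It satisfies $Y\AH'(Y)/\AH(Y)=\sum_{\nu\geq0}Y^{p^\nu}$.
If $M$ has characteristic $p$ and $[M:M^p]$ is finite, then $\Der(M(\!(X)\!))$ is spanned by $\diff/\diff X$ and the derivations of $M$ acting on coefficients.
For $a\in M$ we deduce
\begin{equation}\label{eq_AH}
\dlog\AH(Xa^p)=g\dlog X,\quad\text{where}\quad g=\sum_{\nu\geq0}(Xa^p)^{p^\nu},\quad g-g^p=Xa^p.
\end{equation}

\begin{lemma}\label{lem_AH}
With $M$ as above, the class of $\sum_i\{\AH(Xa_i^p),b_i\}$ in $\K_2(M(\!(X)\!))/p$ depends, modulo symbols $\{X,f\}$, only on the form $\sum_ia_i\dlog b_i\in\Omega^1_M$.
\end{lemma}
\begin{proof}
Replacing $b_i$ by $b_i^{-1}$ changes the sign of the $i$-th term in both sums.
So we may assume that $\sum_ia_i\dlog b_i=0$, and we have to show that the class is a symbol $\{X,f\}$.
Put $\eta_\nu=\sum_ia_i^{p^\nu}\dlog b_i$.
Then $\eta_0=0$, and for $\nu\geq1$ the form $\eta_\nu$ is closed with $\Car\eta_\nu=\eta_{\nu-1}$.

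We claim that there are $h_1,h_2,\ldots\in M$ with
\[\eta_\nu=\sum_{j=1}^\nu h_j^{p^{\nu-j}-1}\diff h_j\qquad\text{for all }\nu.\]
Indeed, once $h_1,\ldots,h_{\nu-1}$ are found, the closed form $\eta_\nu-\sum_{j<\nu}h_j^{p^{\nu-j}-1}\diff h_j$ is killed by $\Car$, so it equals $\diff h_\nu$ for some $h_\nu$.

Let $f=\prod_{j\geq1}\AH(X^{p^{j-1}}h_j)\in1+XM[\![X]\!]$.
For $D\in\Der(M)$ acting on coefficients, we find
\[\frac{Df}{f}=\sum_{j\geq1}\sum_{\nu\geq j}X^{p^{\nu-1}}h_j^{p^{\nu-j}-1}Dh_j=\sum_{\nu\geq1}X^{p^{\nu-1}}\eta_\nu(D)=\sum_ig_i\frac{Db_i}{b_i},\]
where $g_i$ is the series attached to $a_i$ in \eqref{eq_AH}.
Thus $\dlog f\equiv\sum_ig_i\dlog b_i$ modulo $\diff X$, and
\[\dlog X\wedge\dlog f=\sum_i\dlog\AH(Xa_i^p)\wedge\dlog b_i.\]
The Bloch--Gabber--Kato theorem concludes the proof.
\end{proof}

We can now define our classes.
Fix $m$ with $p^m>r$, and distinct nonzero vectors $e(1),\ldots,e(r)\in\{0,\ldots,p-1\}^m$.
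Let $x_1,\ldots,x_m,s_1,\ldots,s_m,\tau$ be further variables, and put $X_j=\prod_hx_h^{e_h(j)}$.
Fix expressions
\[\omega_j=\sum_ia_{ji}\dlog b_{ji}\qquad(a_{ji}\in\kappa,\ b_{ji}\in\kappa^\ast).\]
Over the fields $E_0=\kappa(\!(x_1)\!)\cdots(\!(x_m)\!)$ and $E=E_0(s_1,\ldots,s_m)$ we set
\[\alpha_0=\sum_{j,i}\{\AH(X_ja_{ji}^p),b_{ji}\}\in\K_2(E_0)/p,\qquad\alpha=\alpha_0+\sum_{h=1}^m\{x_h,s_h\}\in\K_2(E)/p.\]
Over the field $H=\kappa(x_1,\ldots,x_m)(\!(\tau)\!)(\!(s_1)\!)\cdots(\!(s_m)\!)$ we set
\[\beta=\sum_{j,i}[\tau^{-p^2}X_ja_{ji}^p,b_{ji})+\sum_{h=1}^m[s_h^{-1},x_h)\in\Br_p(H).\]
For a finite extension $k'/k$, the field $k'E_0=k'\otimes_kE_0$ is obtained from $k'$ in the same way as $E_0$ is obtained from $k$, and similarly for $k'E$ and $k'H$.

\begin{proposition}\label{prop_upper}
In the situation of Lemma \ref{lem_admissible} (i), let $b_1,\ldots,b_{m+r+c}$ be the list of the elements $x_h$, $z_j'$ and $u_i$.
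Then
\begin{equation}\label{eq_presentation}
(\alpha_0)_{k'E_0}=\sum_{i=1}^{m+r+c}\{f_i,b_i\}
\end{equation}
for some $f_i\in(k'E_0)^\ast$.
Moreover, $\alpha_{k'E}$ and $\beta_{k'H}$ have symbol length at most $m+r+c$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem_admissible} (i), over $k'\kappa$ we have second expressions $\omega_j=\sum_ia_{ji}'\dlog b_{ji}'$ in which each $b_{ji}'$ is one of $z_j',u_1,\ldots,u_c$.
We apply Lemma \ref{lem_AH} with $M=k'\kappa$ and substitute $X_j$ for $X$.
This shows that $\alpha_0$ and $\sum_{j,i}\{\AH(X_j(a_{ji}')^p),b_{ji}'\}$ differ by a sum of symbols having some $X_j$ as an entry.
Bilinearity gives \eqref{eq_presentation}.
The bound for $\alpha$ follows because $\{x_h,s_h\}=\{s_h^{-1},x_h\}$.

The closed form $\sum_ia_{ji}^p\dlog b_{ji}-\sum_i(a_{ji}')^p\dlog b_{ji}'$ is killed by $\Car$, so it equals $\diff w_j$ for some $w_j\in k'\kappa$.
Modulo exact forms we have $\tau^{-p^2}X_j\,\diff w_j\equiv-\tau^{-p^2}w_j\,\diff X_j$.
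Hence $\beta_{k'H}$ is the class of a linear combination of the forms $\dlog b_1,\ldots,\dlog b_{m+r+c}$.
\end{proof}

\section{Computation of the symbol length}\label{sec_length}

We now show that the bounds of Proposition \ref{prop_upper} are exact, beginning with the class in $\K_2/p$.

\begin{theorem}\label{thm_K2}
We have $\lambda(\alpha)=m+r+c(k)$.
\end{theorem}
\begin{proof}
Suppose that $\alpha=\sum_{i=1}^\ell\{f_i,f_i'\}$.
By Proposition \ref{prop_upper}, it suffices to show that $\ell\geq m+r+c(k)$.
Let $\Fol\subseteq\Der(E)$ be the foliation of the derivations that kill all $f_i$ and $f_i'$.

By \eqref{eq_AH}, there are $g_{ji}\in E$ with $g_{ji}-g_{ji}^p=X_ja_{ji}^p$ such that
\[\dlog\alpha=\sum_{h=1}^m\dlog x_h\wedge\theta_h,\qquad\theta_h=\dlog s_h+\sum_{j,i}e_h(j)\,g_{ji}\dlog b_{ji}.\]
The variables $y,z,x,s$ form a $p$-basis of $E$.
So $\Der(E)$ has dimension $n+r+2m$, the $2m$ forms $\dlog x_h,\theta_h$ are linearly independent, and the alternating form $\dlog\alpha$ on $\Der(E)$ has rank $2m$.

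On the other hand, $\dlog\alpha$ is the pull-back of the standard symplectic form under the map
\[\Der(E)\to E^{2\ell},\qquad D\mapsto(Df_i/f_i,\ Df_i'/f_i')_{1\leq i\leq\ell},\]
whose kernel is $\Fol$.
Let $S$ be its image.
Then $\dim S-2m=\dim(S\cap S^\perp)\leq2\ell-\dim S$.
Hence $\dim S\leq\ell+m$, and
\begin{equation}\label{eq_dimF}
\dim\Fol\geq n+r+m-\ell.
\end{equation}

Let $D\in\Fol$.
Both $D$ and $D^p$ lie in $\Fol$, hence in the radical of $\dlog\alpha$.
Therefore
\[Dx_h=0\qquad\text{and}\qquad\theta_h(D)=\theta_h(D^p)=0\]
for all $h$.
Since $g_{ji}=g_{ji}^p+X_ja_{ji}^p$, we also have $Dg_{ji}=0$.
Using \eqref{eq_Hochschild}, we obtain
\begin{align*}
0&=\theta_h(D^p)-D^{p-1}(\theta_h(D))-\theta_h(D)^p\\
&=\sum_{j,i}e_h(j)\,(g_{ji}-g_{ji}^p)\Big(\frac{Db_{ji}}{b_{ji}}\Big)^p=\sum_je_h(j)\,X_j\,\omega_j(D)^p.
\end{align*}
The monomials $X_j$ are linearly independent over $E^p$, and for every $j$ some $e_h(j)$ is nonzero modulo $p$.
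It follows that $\omega_j(D)=0$ for all $j$.

By Lemma \ref{lem_admissible} (ii), the image of the map $\Fol\to V_E$, $D\mapsto Dy$, is admissible.
This map is injective.
Indeed, if $Dy=0$, then $\omega_j(D)=0$ gives $Dz_j=0$, so $D$ vanishes on $\kappa$.
Then $\theta_h(D)=0$ gives $Ds_h=0$, and $D$ kills the whole $p$-basis.
Using \eqref{eq_cStable}, we get $\dim\Fol\leq n-c(E)=n-c(k)$.
Comparison with \eqref{eq_dimF} finishes the proof.
\end{proof}

The form representing a Brauer class is not unique, so for $\beta$ we have to pass to leading terms.
The next lemma is a special case of Kato's theory of the refined Swan conductor \cite{Kato}.
We include a direct proof.

\begin{lemma}\label{lem_pole}
Let $(N,v)$ be a complete discretely valued field of characteristic $p$ with $[\overline N:\overline N{}^p]$ finite.
Let $\omega,\omega'\in\Omega^1_{\Oo_N}$ and $f\in N$ be such that $v(f)<0$ and $[f\omega+\omega']=0$.
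Denote by $\overline\omega$ the image of $\omega$ in $\Omega^1_{\overline N}$.
\begin{enumerate}
\item If $f\in N^p$, then $\diff\overline\omega=0$.
\item If $v(f)=-1$, then $\overline\omega=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda^1$ be the $\Oo_N$-span of $\dlog N^\ast$.
It is free on $\dlog\pi$ and the logarithmic differentials of lifts of a $p$-basis of $\overline N$.
Let $\Lambda^2$ be its exterior square.
Then $\diff(\pi^i\Lambda^1)\subseteq\pi^i\Lambda^2$ for all $i\in\Z$.
The dual lattice of $\Lambda^1$ consists of the derivations with $v(Da)\geq v(a)$ for all $a$, so it is closed under $p$-th powers.
By \eqref{eq_Cartier}, the operator $\Car$ therefore maps closed forms in $\pi^{-i}\Lambda^1$ into $\pi^{-\lfloor i/p\rfloor}\Lambda^1$.

Write $f\omega+\omega'=\theta-\Car\theta$ with $\theta$ closed, and put $\nu=-v(f)\geq1$.
As $\Car$ strictly lowers positive pole orders, we get $\theta\in\pi^{-\nu}\Lambda^1$, and then $\theta\equiv f\omega$ modulo $\pi^{1-\nu}\Lambda^1$.
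Applying $\diff$ and dividing by $f$ gives
\[\dlog f\wedge\omega+\diff\omega\in\pi\Lambda^2.\]
We have $\Lambda^2/\pi\Lambda^2=\Omega^2_{\overline N}\oplus(\dlog\pi\wedge\Omega^1_{\overline N})$, and the image of $\diff\omega$ is $\diff\overline\omega$ in the first summand.
In case (i) we have $\dlog f=0$, so $\diff\overline\omega=0$.
In case (ii) the component in the second summand is $-\dlog\pi\wedge\overline\omega$, so $\overline\omega=0$.
\end{proof}

\begin{lemma}\label{lem_forcing}
Let $M$ be a field of characteristic $p$ with $[M:M^p]$ finite, let $A\in\Br_p(M)$ and $x\in M^\ast$.
Suppose that $A+[s^{-1},x)$ is split by an extension $N/M(\!(s)\!)$ of height at most one and degree at most $p^\ell$.
Then $A$ is split by an extension of $M$ of height at most one and degree at most $p^\ell$ which contains $\overline N$ and $x^{1/p}$.
\end{lemma}
\begin{proof}
The field $N'=N(x^{1/p})$ splits $A$, hence so does $\overline{N'}$.
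If $[\overline{N'}:M]\leq p^\ell$, we take this field.
Otherwise $[\overline{N'}:M]=[N':M(\!(s)\!)]=p^{\ell+1}$, so $s$ is a uniformizer of both $N'$ and $N$.
Lemma \ref{lem_pole} (ii) shows that $\dlog x$ vanishes in $\Omega^1_{\overline N}$.
Thus $x=\overline u^p$ for a unit $u$ of $N$.
Since $x^{1/p}-u\in s\Oo_{N'}$, we have $x=u^p(1+s^pw)$ with $w\in\Oo_N$.
If $w\neq0$, then
\[s^{-1}\dlog x=\frac{s^{p-1}w}{1+s^pw}\dlog w,\]
and the coefficient has the form $a^p-a$ by Hensel's lemma.
So in any case $N$ splits $[s^{-1},x)$.
It then splits $A$ too, and we take $\overline N$.
\end{proof}

\begin{theorem}\label{thm_Br}
We have $\lambda(\beta)=m+r+c(k)$.
\end{theorem}
\begin{proof}
Let $\ell=\lambda(\beta)$ and $M=\kappa(x_1,\ldots,x_m)$.
Again we only need the lower bound.
We start from a splitting field of height at most one and degree at most $p^\ell$, and apply Lemma \ref{lem_forcing} to $s_m,\ldots,s_1$ in turn.
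This gives an extension $N/M(\!(\tau)\!)$ of height at most one and degree at most $p^\ell$ which contains all $\xi_h=x_h^{1/p}$ and splits $\sum_{j,i}[\tau^{-p^2}X_ja_{ji}^p,b_{ji})$.
Since $[a^p,b)=[a,b)$, this class equals $[\tau^{-p}\omega]$ over $N$, where
\[\omega=\sum_j\xi^{e(j)}\omega_j,\qquad\xi^{e(j)}=\prod_h\xi_h^{e_h(j)}.\]
By Lemma \ref{lem_pole} (i), the form $\diff\omega$ vanishes in $\Omega^2_{\overline N}$.

Write $\overline N=M(\xi_1,\ldots,\xi_m,w_1^{1/p},\ldots,w_d^{1/p})$, where the elements $x_h,w_i$ are $p$-independent in $M$ and $m+d\leq\ell$.
Let $P\subseteq\Omega^1_M$ be the span of their differentials.
The kernel of $\overline N\otimes_M\Omega^1_M\to\Omega^1_{\overline N}$ is $\overline N\otimes_MP$.
Let $\partial_h$ be the $M$-linear derivation of $\overline N$ which sends $\xi_h$ to $\xi_h$ and kills the other generators.
Contracting $\diff\omega=0$ with $\partial_h$ gives
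\[\sum_je_h(j)\,\xi^{e(j)}\otimes\omega_j\in\overline N\otimes_MP.\]
The monomials $\xi^{e(j)}$ are linearly independent over $M$.
Letting $h$ vary, we find $\omega_j\in P$ for all $j$.

Let $\Fol\subseteq\Der(M)$ be the foliation of the derivations that kill all $x_h$ and $w_i$.
Its dimension is at least $n+r+m-\ell$, and all $\omega_j$ vanish on it.
As before, $D\mapsto Dy$ embeds $\Fol$ in $V_M$, and the image is admissible by Lemma \ref{lem_admissible} (ii).
Hence $n+r+m-\ell\leq n-c(M)=n-c(k)$.
\end{proof}

\section{Lifting to characteristic zero}\label{sec_lifting}

By specialization, every lift of $\alpha$ to characteristic $0$ has length at least $\lambda(\alpha)$.
The difficulty is to find a lift for which the short presentation over $k'$ survives.

Let $K$ be a complete discretely valued field of characteristic $0$ with residue characteristic $p$.
For $\nu\geq1$, let $U^\nu\subseteq\K_2(K)/p$ be generated by the symbols $\{1+\pi^\nu a,b\}$ with $a\in\Oo_K$ and $b\in K^\ast$.
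We need the following facts from \cite[Sections 4 and 5]{BK}.
\begin{itemize}
\item The rule $\{\overline a,\overline b\}\mapsto\{a,b\}$ defines a homomorphism $\K_2(\overline K)/p\to(\K_2(K)/p)/U^1$.
\item The rules $\overline a\dlog\overline b\mapsto\{1+\pi^\nu a,b\}$ and $\overline a\mapsto\{1+\pi^\nu a,\pi\}$ define a surjective homomorphism $\rho_\nu\colon\Omega^1_{\overline K}\oplus\overline K\to U^\nu/U^{\nu+1}$.
\item We have $U^\nu=0$ for large $\nu$.
\end{itemize}

\begin{lemma}\label{lem_lifting}
Let $K'/K$ be a finite unramified extension, and let $b_1,\ldots,b_\ell$ be units of $K'$ with
\begin{equation}\label{eq_transversal}
\Omega^1_{\overline{K'}}=\Omega^1_{\overline K}+\sum_i\overline{K'}\,\diff\overline{b_i}.
\end{equation}
Let $\delta\in\K_2(\overline K)/p$ be a class that has the form $\sum_i\{\overline{f_i},\overline{b_i}\}$ over $\overline{K'}$.
Then $\delta$ is the specialization of a sum $\tilde\delta\in\K_2(K)/p$ of symbols of units such that
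\[\tilde\delta_{K'}=\sum_{i=1}^\ell\{f_i,b_i\}+\{f_0,\pi\}\]
for suitable units $f_0,\ldots,f_\ell$ of $K'$.
\end{lemma}
\begin{proof}
We begin with $f_0=1$, arbitrary lifts $f_i$, and any sum $\tilde\delta$ of symbols of units that lifts $\delta$.
The error $\varepsilon=\tilde\delta_{K'}-\sum_i\{f_i,b_i\}-\{f_0,\pi\}$ then lies in the subgroup $U^1$ of $\K_2(K')/p$.

Suppose that $\varepsilon\in U^\nu$.
By the surjectivity of $\rho_\nu$ over $K'$ and by \eqref{eq_transversal}, we have
\[\varepsilon\equiv\sum_j\{1+\pi^\nu g_j,g_j'\}+\sum_i\{1+\pi^\nu a_i,b_i\}+\{1+\pi^\nu a_0,\pi\}\pmod{U^{\nu+1}}\]
with $g_j\in\Oo_K$, $g_j'\in\Oo_K^\ast$ and $a_0,\ldots,a_\ell\in\Oo_{K'}$.
We subtract the first sum from $\tilde\delta$, which does not affect its specialization, and we multiply $f_i$ by $1+\pi^\nu a_i$ for $0\leq i\leq\ell$.
The new error lies in $U^{\nu+1}$.
After finitely many steps it is zero.
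\end{proof}

For a finite extension $k'/k$, we say that a subspace $W\subseteq V_{k'}$ is \emph{in general position} if every $k'$-linear form on $W$ is the restriction of a linear form defined over $k$.

\begin{proposition}\label{prop_char0}
Let $k'=k(t^{1/q})$ have degree $q$ prime to $p$, where $t\in k$.
Let $W\subseteq V_{k'}$ be an admissible subspace of codimension $c$ in general position.
Then every finitely generated field $K_0/\Q(\zeta)$ has an extension $\tilde E$ with an element $\tilde t\in\tilde E$ and a class $\tilde\alpha\in\Br_p(\tilde E)$ such that $\tilde L=\tilde E(\tilde t^{1/q})$ has degree $q$ and
\[\lambda(\tilde\alpha)\geq m+r+c(k),\qquad\lambda(\tilde\alpha_{\tilde L})\leq m+r+c.\]
\end{proposition}
\begin{proof}
Since $\Q_p$ has infinite transcendence degree over $\Q$, the field $K_0$ embeds in a finite extension of $\Q_p$.
We will apply the proposition only when $k$ contains an algebraic closure of $\mathbb F_p$, and we add this to its hypotheses.
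The residue field of this $p$-adic field then embeds in $E_0$.
By \cite[Theorem 29.1]{Matsumura} there is a complete discretely valued field $K\supseteq K_0$ with residue field $E_0$.
Let $\tilde t\in K$ lift $t$.
Then $K'=K(\tilde t^{1/q})$ is unramified of degree $q$, with residue field $k'E_0$.

We lift the elements $x_h,z_j',u_i$ occurring in \eqref{eq_presentation} to units of $K'$, choosing the lifts $\tilde x_h$ of the $x_h$ in $K$.
Let us check \eqref{eq_transversal}.
Modulo the $\diff x_h$ and the $\diff z_j'$, every $1$-form over $k'\otimes_kE_0$ is a sum of terms $f\,\diff\mu$, where $f\in E_0$ and $\mu$ is a $k'$-linear form in $y$.
As $W$ is in general position, $\mu$ is the sum of a form defined over $k$ and a $k'$-linear combination of the $u_i$.
So \eqref{eq_transversal} holds, and Lemma \ref{lem_lifting} provides a lift $\tilde\alpha_0$ of $\alpha_0$.

Put $\tilde E=K(\pi^{1/p})(s_1,\ldots,s_m)$ and
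\[\tilde\alpha=\tilde\alpha_0+\sum_h\{\tilde x_h,s_h\}\in\K_2(\tilde E)/p=\Br_p(\tilde E).\]
Over $\tilde L$ the symbol $\{f_0,\pi\}$ vanishes, and each $\{\tilde x_h,s_h\}$ merges with the symbol having $\tilde x_h$ as its second entry.
This gives the upper bound.
The extension $K(\pi^{1/p})/K$ is totally ramified, so the Gauss valuation on $\tilde E$ has residue field $E$.
In particular $[\tilde L:\tilde E]=q$.
The specialization of $\tilde\alpha$ is $\alpha$, and the lower bound follows from Theorem \ref{thm_K2}.
\end{proof}

\section{Failure of Descent}\label{sec_descent}

\subsection*{Systems of bilinear forms}

Let $k_0$ be an algebraically closed field of characteristic $p$, and let $k$ be the perfect closure of the rational function field $k_0(t,t')$.
For $q\geq2$ prime to $p$, the extension $k'=k(t^{1/q})$ is cyclic of degree $q$.
Let $\sigma$ generate its Galois group, and let $\mu_1,\ldots,\mu_q$ be a basis of $k'/k$.

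Given bilinear forms $\Phi_1,\ldots,\Phi_\rho$ on $k_0^d$, we regard $V=(k')^d$ as a $k$-space of dimension $n=qd$ and equip it with the $r=q\rho$ forms
\begin{equation}\label{eq_system}
B_{hi}(v,v')=\Tr_{k'/k}\big(\mu_i\,\Phi_h(v,\sigma v')\big).
\end{equation}
The map $v\mapsto(\sigma^gv)_g$ identifies $V_{k'}$ with $\bigoplus_{g\in\Z/q\Z}(k')^d$, and $B_{hi}$ becomes the form $\sum_g\sigma^g(\mu_i)\Phi_h(v_g,v_{g+1}')$.
All these forms vanish on the summand $W$ with $g=0$, so $W$ is admissible of codimension $(q-1)d$.
It is in general position, because the form $\Tr_{k'/k}\circ\mu$ restricts to $\mu$ on $W$ for every $k'$-linear form $\mu$ on $(k')^d$.

\begin{example}\label{ex_two}
Let $p=2$, $q=3$, $d=\rho=1$ and $\Phi_1(v,v')=vv'$.
If $v$ lies in an admissible subspace of $V$, then $\Tr_{k'/k}(\mu_iv\sigma(v))=0$ for all $i$, whence $v=0$.
So $r=3$ and $c(k)=3$, while $W$ has codimension $2$.
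\end{example}

\begin{example}\label{ex_large}
Let $p,q,d,\rho$ be arbitrary, and put $a=\lfloor4d/\rho\rfloor+2$.
We show that the $\Phi_h$ can be chosen such that
\[c(k)\geq qd-q(a-1).\]
Consider the $k_0$-variety of all systems $(\Phi_h)$ together with two linearly independent families $v_1,\ldots,v_a$ and $v_1',\ldots,v_a'$ of vectors in $d$-space such that
\[\Phi_h(v_i,v_j')=\Phi_h(v_j,v_i')\qquad\text{for all }h,i,j.\]
For fixed families, these are $\rho a(a-1)/2$ independent linear conditions on $(\Phi_h)$.
Since $\rho a(a-1)/2>2da$, the variety is empty or has dimension less than $\rho d^2$.
We choose a $k_0$-point $(\Phi_h)$ outside the closure of its projection to the space of systems.
Then no such families exist over any extension of $k_0$.

Let $U\subseteq V$ be admissible for \eqref{eq_system}.
As the trace form is nondegenerate, we have $\Phi_h(v,\sigma v')=\Phi_h(v',\sigma v)$ for all $v,v'\in U$.
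If $\dim_kU>q(a-1)$, then $U$ contains vectors $v_1,\ldots,v_a$ that are independent over $k'$, and $v_i'=\sigma v_i$ gives a contradiction.
\end{example}

For odd $p$, a small system is obtained in a different way.

\begin{example}\label{ex_odd}
Let $p$ be odd and $q=2$.
Let $V$ be the quaternion division algebra over $k$ with slots $t$ and $t'$, with conjugation $v\mapsto\overline v$.
For a basis $\epsilon_1,\epsilon_2,\epsilon_3$ of the pure quaternions, put $B_j(v,v')=\Trd(\epsilon_jv'\overline v)$.
These forms are alternating, so a subspace is admissible if and only if they vanish on it.
This means that $v'\overline v$ is a scalar for all $v,v'$ in the subspace.
Hence $r=3$ and $c(k)=3$.

The algebra $V_{k'}$ is split.
Let $W=V_{k'}e$ for an idempotent $e$ of rank one.
Since $e\overline e=0$, the subspace $W$ is admissible of codimension $2$.
The left ideal $W+\sigma W$ is defined over $k$, so it equals $V_{k'}$.
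Thus no nonzero linear form defined over $k$ vanishes on $W$.
Counting dimensions over $k$, we see that $W$ is in general position.
\end{example}

\subsection*{Descent for algebras}

It remains to pass from Brauer classes over large fields to division algebras over function fields.
We use a standard generic splitting construction.

\begin{theorem}\label{thm_main}
Let $C$ be an algebraically closed field of characteristic $0$ or $p$.
Assume that we are in one of the following situations:
\begin{enumerate}
\item $q=3$ if $p=2$ and $q=2$ if $p$ is odd, $\gamma=1$ and $\ell\geq7$;
\item $q\geq2$ is prime to $p$, $1\leq\gamma<q/(q-1)$, and $\ell$ is sufficiently large in terms of $p$, $q$ and $\gamma$.
\end{enumerate}
Then there are a finitely generated extension $F/C$, a cyclic extension $L/F$ of degree $q$ and a central division $F$-algebra $A$ of degree $p^\ell$ and exponent $p$ such that $A_L$ is isomorphic to a tensor product of $\ell$ symbol algebras, while $\lambda(A)>\gamma\ell$.
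In particular, $A$ is not isomorphic to a tensor product of symbol algebras.
\end{theorem}
\begin{proof}
Let $k_0=C$ if $C$ has characteristic $p$, and $k_0=\overline{\mathbb F}_p$ otherwise.
We first choose a system of forms, an admissible subspace $W\subseteq V_{k'}$ of codimension $c$ in general position, and an integer $m$ with $p^m>r$, such that
\begin{equation}\label{eq_numerics}
m+r+c=\ell\qquad\text{and}\qquad m+r+c(k)>\gamma\ell.
\end{equation}
In case (i) we take Example \ref{ex_two} or \ref{ex_odd} with $m=\ell-5\geq2$.
In case (ii) we fix $\rho$ with $q(1-4/\rho)>\gamma(q-1)$, and $m_0$ with $p^{m_0}>q\rho$.
Every large $\ell$ can be written as $m+q\rho+(q-1)d$ with $m_0\leq m<m_0+q-1$.
Example \ref{ex_large} gives $c(k)\geq qd(1-4/\rho)-q$, which exceeds $\gamma\ell$ when $\ell$ is large.

Let $C_0$ be the subfield $\Q(\zeta)$ or $\mathbb F_p$ of $C$.
There is an integer $n_0\geq\ell$ with the following property:
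\begin{enumerate}[label=$(\ast)$]
\item every finitely generated field $K_0$ with $C_0\subseteq K_0\subseteq C$ has an extension $M$ with $t_0\in M^\ast$ and $A_0\in\Br_p(M)$ such that $M'=M(t_0^{1/q})$ has degree $q$, $\gamma\ell<\lambda(A_0)\leq n_0$ and $\lambda((A_0)_{M'})\leq\ell$.
\end{enumerate}
In characteristic $p$, the pair $(H,\beta)$ works for all $K_0$, by Proposition \ref{prop_upper}, Theorem \ref{thm_Br} and \eqref{eq_numerics}.
In characteristic $0$ we use Proposition \ref{prop_char0}, noting that $\overline{\mathbb F}_p\subseteq k$, and \eqref{eq_RT} allows us to take $n_0=q\ell$.

Let $T$ be the $C_0$-variety $\Gm^2$ or $\mathbb A^1\times\Gm$ of the slots of a symbol algebra.
Let $U=\Gm$ with coordinate $u$, and let $U'\to U$ be the \'etale covering obtained by adjoining $u^{1/q}$.
Writing $R$ for Weil restriction, we put
\[S=T^{n_0}\times R_{U'/U}(T^\ell\times U'),\qquad S'=S\times_UU'.\]
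There is a tautological tensor product $\mathcal A$ of $n_0$ symbol algebras on $S$, and a tautological tensor product $\mathcal B$ of $\ell$ symbol algebras on $S'$.
Let
\[Y=R_{S'/S}\big(\SB(\mathcal A_{S'}\otimes\mathcal B^{\mathrm{op}})\big),\]
where $\SB$ denotes the Severi--Brauer scheme.
The morphisms $Y\to S$ and $S\to U$ are smooth with geometrically integral fibres.
Hence $Y$ is smooth and geometrically integral, and $C(u)$ is algebraically closed in $F=C(Y)$.
So $L=F(u^{1/q})$ is cyclic of degree $q$ over $F$.
Let $A$ be the division algebra Brauer equivalent to $\mathcal A_F$.
By construction, $A_L$ is Brauer equivalent to $\mathcal B_L$.

Suppose that $M/C_0$ is a field extension, that $M(t_0^{1/q})/M$ has degree $q$, and that $A_0\in\Br_p(M)$ has length at most $n_0$ over $M$ and at most $\ell$ over $M(t_0^{1/q})$.
After adding split symbols, two such presentations define an $M$-point of $S$ above $u=t_0$.
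This point lifts to $Y$, because the corresponding Severi--Brauer variety is split.
So $A_0$ is the value of $\mathcal A$ at a point of $Y(M)$.

We apply this first to the tensor product of $\ell$ symbol algebras whose slots and $t_0$ are independent variables over $C$.
It is a division algebra, so $\deg A\geq p^\ell$ by Lemma \ref{lem_specialization}.
As $q$ is prime to $p$, the algebra $A_L$ is a division algebra.
It is Brauer equivalent to the algebra $\mathcal B_L$ of degree $p^\ell$.
Therefore $\deg A=p^\ell$ and $A_L\cong\mathcal B_L$, and $A$ has exponent $p$.

Finally, suppose that $\lambda(A)\leq\gamma\ell$.
The same inequality then holds for $\mathcal A$ over $K_0(Y)$, for some finitely generated field $K_0$ with $C_0\subseteq K_0\subseteq C$.
The data of $(\ast)$ give an $M$-point of $Y_{K_0}$.
Lemma \ref{lem_specialization}, applied to the local ring at its image, yields $\lambda(A_0)\leq\gamma\ell$.
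This is a contradiction.
\end{proof}

Taking $q=2$ in case (ii) gives the following.

\begin{corollary}
Let $p$ be odd.
For quadratic extensions $L/F$ of finitely generated fields over $\mathbb C$, the constant $2$ in the inequality $\lambda(A)\leq2\lambda(A_L)$ cannot be replaced by a smaller one.
\end{corollary}

\subsection*{Odd degree descent for quaternion algebras and quadratic forms}

Let $M/F$ be a biquadratic extension, $L/F$ an extension of odd degree and $D\in\Br_2(F)$.
If $D_{LM}$ comes from a quaternion algebra over $L$, then $D_M$ comes from a quaternion algebra over $F$.
This is due to Sivatski \cite{Siv} in characteristic different from $2$, and to Laghribi and Lorenz \cite[Theorem 6.1]{LL} for mixed biquadratic extensions in characteristic $2$.
The statement does not extend to five factors.

\begin{corollary}
There are a field $F$ of characteristic $0$, a biquadratic extension $M/F$, a cubic extension $L/F$ and a class $D\in\Br_2(F)$ such that $D_{LM}$ comes from a sum of five quaternion classes over $L$, but $D_M$ does not come from a sum of five quaternion classes over $F$.
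\end{corollary}
\begin{proof}
We apply the construction of Proposition \ref{prop_char0} to Example \ref{ex_two} with $m=2$, and take $F=\tilde E$, $L=\tilde L$, $D=\tilde\alpha$ and $M=F(\sqrt{\tilde x_1},\sqrt{\tilde x_2})$.
The residues $x_1,x_2$ are independent modulo squares, so $[M:F]=4$.
Two of the seven symbols in the presentation of $D_L$ are split by $LM$.
Every class in $\Br_2(F)$ split by $M$ has the form $(\tilde x_1,f_1)+(\tilde x_2,f_2)$, see \cite{Tignol}.
If $D_M$ came from five quaternion classes over $F$, we would thus get $\lambda(D)\leq7$.
But $\lambda(D)\geq8$.
\end{proof}

\begin{corollary}
There are a finitely generated field $F/\mathbb C$, a cubic extension $L/F$ and a quadratic form $\varphi\in\I^2(F)$ which is congruent modulo $\I^3$ to a form of dimension $16$ over $L$, but not over $F$.
\end{corollary}
\begin{proof}
The Clifford invariant identifies $\I^2/\I^3$ with $\Br_2$.
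Under this identification, the classes of forms of dimension $2\ell+2$ are exactly the sums of $\ell$ quaternion classes, see \cite[Sections 38 and 44]{EKM}.
We take a form whose Clifford invariant is the algebra of Theorem \ref{thm_main} (i) with $p=2$ and $\ell=7$.
\end{proof}

\begin{remark}
For $p\geq5$ we may take $m=1$ with Example \ref{ex_odd}, so Theorem \ref{thm_main} (i) also holds for $\ell=6$.
We do not know the least $\ell$ for which descent fails.
Our method needs a residue field of characteristic $p$, and it says nothing about fields of positive characteristic different from $p$.
\end{remark}

\begin{thebibliography}{BCL20}

\bibitem[Alb39]{Albert} A.~A. Albert, \emph{Structure of algebras}, Amer. Math. Soc. Colloq. Publ. 24, 1939.

\bibitem[ART79]{ART} S.~A. Amitsur, L.~H. Rowen and J.-P. Tignol, Division algebras of degree 4 and 8 with involution, \emph{Israel J. Math.} 33 (1979), 133--148.

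\bibitem[Bar14]{Barry} D.~Barry, Decomposable and indecomposable algebras of degree 8 and exponent 2, \emph{Math. Z.} 276 (2014), 1113--1132.

\bibitem[BCL20]{BCL} D.~Barry, A.~Chapman and A.~Laghribi, The descent of biquaternion algebras in characteristic two, \emph{Israel J. Math.} 235 (2020), 295--323.

\bibitem[Blo77]{Bloch} S.~Bloch, Algebraic $K$-theory and crystalline cohomology, \emph{Publ. Math. IH\'ES} 47 (1977), 187--268.

\bibitem[BK86]{BK} S.~Bloch and K.~Kato, $p$-adic \'etale cohomology, \emph{Publ. Math. IH\'ES} 63 (1986), 107--152.

\bibitem[Bru00]{Brussel} E.~S. Brussel, An arithmetic obstruction to division algebra decomposability, \emph{Proc. Amer. Math. Soc.} 128 (2000), 2281--2285.

\bibitem[Car58]{Cartier} P.~Cartier, Questions de rationalit\'e des diviseurs en g\'eom\'etrie alg\'ebrique, \emph{Bull. Soc. Math. France} 86 (1958), 177--251.

\bibitem[CM20]{CM} A.~Chapman and K.~McKinnie, Essential dimension, symbol length and $p$-rank, \emph{Canad. Math. Bull.} 63 (2020), 882--890.

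\bibitem[EKM08]{EKM} R.~Elman, N.~Karpenko and A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ. 56, 2008.

\bibitem[GS06]{GS} P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem[Kar98]{Karpenko} N.~A. Karpenko, Codimension 2 cycles on Severi--Brauer varieties, \emph{$K$-Theory} 13 (1998), 305--330.

\bibitem[Kat89]{Kato} K.~Kato, Swan conductors for characters of degree one in the imperfect residue field case, \emph{Contemp. Math.} 83 (1989), 101--131.

\bibitem[LL26]{LL} A.~Laghribi and N.~Lorenz, A cohomological invariant for algebras of degree 8 and exponent 2 in characteristic 2, arXiv:2602.19675.

\bibitem[Mat86]{Matsumura} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[McK08]{McKinnie} K.~McKinnie, Indecomposable $p$-algebras and Galois subfields in generic abelian crossed products, \emph{J. Algebra} 320 (2008), 1887--1907.

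\bibitem[MS82]{MS} A.~S. Merkurjev and A.~A. Suslin, $K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 46 (1982), 1011--1046.

\bibitem[QT26]{QT} A.~Qu\'eguiner-Mathieu and J.-P. Tignol, Descent and decomposability of algebras of exponent 2 in characteristic 2, arXiv:2610.40673.

\bibitem[RT83]{RT} S.~Rosset and J.~Tate, A reciprocity law for $K_2$-traces, \emph{Comment. Math. Helv.} 58 (1983), 38--47.

\bibitem[Ros99]{Rost} M.~Rost, A descent property for Pfister forms, \emph{J. Ramanujan Math. Soc.} 14 (1999), 55--63.

\bibitem[Siv22]{Siv} A.~S. Sivatski, Cohomological invariants for central simple algebras of degree 8 and exponent 2, \emph{Manuscripta Math.} 169 (2022), 107--121.

\bibitem[Tig81]{Tignol} J.-P. Tignol, Corps \`a involution neutralis\'es par une extension ab\'elienne \'el\'ementaire, in \emph{Groupe de Brauer}, Lecture Notes in Math. 844, Springer, 1981, 1--34.

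\end{thebibliography}

\end{document}
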